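\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title{A short proof of the $L^p$ estimates for fully coupled FBSDEs with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} We give a short proof of the $L^p$ estimates of
Li and Wei for fully coupled forward-backward stochastic differential
equations (FBSDEs) with jumps on a small time interval. The contraction
estimate which solves the equation in $L^2$ also bounds, at each time, the
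conditional expectation of the remaining energy of the martingale integrands.
The Garsia--Neveu argument turns this bound into estimates of all moments. The
proof covers every real $p\geq2$, under a smallness condition on the Lipschitz
constants which is explicit and does not involve $p$.

\section{Introduction}

The theory of nonlinear backward stochastic differential equations (BSDEs, for
short) goes back to Pardoux and Peng \cite{PP}, and Tang and Li \cite{TL}
extended it to equations driven also by a Poisson random measure. Fully
coupled FBSDEs were solved on small time intervals by Antonelli \cite{A}
through a fixed point argument; see Pardoux and Tang \cite{PT}, Ma and Yong
\cite{MY} and Ma, Wu, Zhang and Zhang \cite{MWZZ} for later developments.

Applications to stochastic control require moments of higher order. For
Brownian FBSDEs these were studied by Delarue \cite{D}, Li and Wei
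\cite{LW-control}, Xie and Yu \cite{XY} and Yong \cite{Y}, among others. For
fully coupled FBSDEs with jumps, Li and Wei \cite[Theorem 3.4]{LW} stated three
estimates on an interval of small length $\delta$, which they needed for the
differential games of \cite{LW-games}: (i) the solution $(X,Y,Z,K)$ has bounded
$p$-th moments; (ii) the $p$-th moment of the displacement of $X$ is of order
$\delta$; (iii) the $p$-th moments of the $L^2$ norms of $Z$ and $K$ are of order
$\delta^{p/2}$. Bounds of type (i) for related systems with jumps were obtained
later by Zheng and Shi \cite{ZS} and by Wang, Si and Shi \cite{WSS}.

The delicate estimate is (iii). Because of the jumps, $\delta$ cannot be
replaced by $\delta^{p/2}$ in (ii), so the usual $L^p$ estimate for BSDEs
does not give (iii). The argument in \cite{LW} takes $p$ even and
compares the moments of integrals against the Poisson measure and against its
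compensator. After proving (i) and (ii), it subtracts jump parts from $X$ and $Y$
and carries out a second series of $L^p$ estimates for an auxiliary FBSDE.

The objective of this paper is a simpler proof of this theorem (Theorem
\ref{main} below). The process
\[
A_s=\int_t^s\Big(|Z_r|^2+\int_E|K_r(e)|^2\lambda(de)\Big)dr
\]
is increasing and continuous, even though the solution jumps. Hence all its
moments are controlled by the conditional expectations
$\EE[A_{t+\delta}-A_s\mid\FF_s]$. These are $L^2$ quantities, and the
contraction estimate which gives existence bounds them by
$C\delta(1+|X_s|^2)$. Thus the backward equation is estimated only in $L^2$, no
auxiliary FBSDE is needed, and one absorption gives (i), (ii) and (iii)
together. No result of \cite{LW} is used; existence and uniqueness are proved
along the way.

The ingredients are classical. The passage from conditional expectations to
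moments is the Garsia--Neveu lemma (see \cite{G} and \cite[Chapter VI]{DM}),
which Barrieu and El Karoui \cite{BE} applied to quadratic BSDEs. Closest in
spirit is the work of Geiss and Ylinen \cite{GY} on weighted BMO estimates for
BSDEs and decoupled FBSDEs on the Wiener space. Meng and Yang \cite{MeY} use
conditional $L^2$ estimates to control $Y$ pointwise by $X$, in order to
extend a given small-time $L^p$ estimate to long intervals. Centering $Y$ at
$\Phi(X_t)$ is taken from \cite{LW}. Our contribution is to center anew at
each time $s$ and to combine the resulting bound with the Garsia--Neveu
argument.

The paper is arranged as follows. Section 2 contains the notation and the
assumptions. In Section 3 we first prove well-posedness together with the
conditional $L^2$ estimate, and then deduce the $L^p$ estimates.

\section{Preliminaries}

Let $B$ be a $d$-dimensional Brownian motion and $\mu$ an independent Poisson
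random measure on $\RR^+\times E$, $E=\RR^l\setminus\{0\}$, defined on a complete
probability space $(\Omega,\FF,P)$. The compensator of $\mu$ is
$ds\,\lambda(de)$, where $\int_E(1\wedge|e|^2)\lambda(de)<\infty$, and
$\tilde\mu$ is the compensated measure. Let $(\FF_s)$ be the augmented
filtration generated by $B$ and $\mu$, and write
$\EE_s=\EE[\,\cdot\mid\FF_s]$. On a given time interval we use two spaces:
\begin{itemize}
\item $\mathcal M^2$, the predictable processes $\varphi$ with values in a
separable Hilbert space and $\EE\int|\varphi_s|^2ds<\infty$;
\item $\mathcal S^2$, the adapted c\`adl\`ag processes $\psi$ with
$\EE\sup_s|\psi_s|^2<\infty$.
\end{itemize}
We regard $\psi\in\mathcal S^2$ as an element of $\mathcal M^2$ through its left
limits, which agree with $\psi$ for almost all times.

The two noises are treated together. Let $\HH=\RR^d\times L^2(E,\lambda)$, with
$|v|^2=|z|^2+\int_E|k(e)|^2\lambda(de)$ for $v=(z,k)$. For an $\HH$-valued process
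$V=(Z,K)\in\mathcal M^2$ put
\[
\int_s^rV_u\,dM_u:=\int_s^rZ_u\,dB_u+\int_s^r\!\!\int_EK_u(e)\,\tilde\mu(du\,de),
\]
and define the integral componentwise for $\HH^n$-valued processes. It\^o's
isometry reads $\EE_s|\int_s^rV_u\,dM_u|^2=\EE_s\int_s^r|V_u|^2du$. By the
martingale representation theorem (see \cite{TL}), each $\xi\in L^2(\FF_T)$ equals
$\EE_t\xi+\int_t^TV_u\,dM_u$ for a unique $V\in\mathcal M^2$.

For the forward equation we need Kunita's inequality \cite{K}. We recall its
standard proof.

\begin{lemma}\label{kunita}
Let $p\geq2$, let $\Sigma=(\Sigma',H)\in\mathcal M^2$ be $\HH^n$-valued, and let
$U_s=\int_t^s\Sigma_r\,dM_r$ and $U^*=\sup_{t\leq s\leq T}|U_s|$. Then, with $c_p$
depending only on $p$,
\[
\EE_t[(U^*)^p]\leq c_p\,\EE_t\Big[\Big(\int_t^T|\Sigma_s|^2ds\Big)^{p/2}
+\int_t^T\!\!\int_E|H_s(e)|^p\lambda(de)ds\Big].
\]
\end{lemma}

\begin{proof}
Multiplying $\Sigma$ by indicators of sets in $\FF_t$, we may replace $\EE_t$ by
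$\EE$. Assume that the right side is finite, so that $\sup_s|\Delta U_s|\in L^p$.
By stopping, we may assume that $U^*\in L^p$ and that $U_-$ is bounded where
$\Sigma\neq0$. Doob's inequality, It\^o's formula and the Taylor bound
$|x+u|^p-|x|^p-p|x|^{p-2}x\cdot u\leq c_p(|x|^{p-2}|u|^2+|u|^p)$ give
\[
\EE[(U^*)^p]\leq c_p\,\EE\Big[(U^*)^{p-2}\int_t^T|\Sigma_s|^2ds
+\int_t^T\!\!\int_E|H_s(e)|^p\lambda(de)ds\Big].
\]
Young's inequality completes the proof.
\end{proof}

\subsection{Fully coupled FBSDEs with jumps}

Fix $t\geq0$ and $\delta>0$, and put $T=t+\delta$. The coefficients
$b,\sigma,h,g$ take values in $\RR^n$, $\RR^{n\times d}$, $L^2(E,\lambda;\RR^n)$
and $\RR$, respectively. They are functions of $(\omega,s,\theta)$, predictable in
$(\omega,s)$, where $\theta=(x,y,v)\in\RR^n\times\RR\times\HH$. We regard
$\Gamma=(\sigma,h)$ as $\HH^n$-valued. For $\zeta\in L^2(\FF_t;\RR^n)$ and a
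\emph{deterministic} function $\Phi:\RR^n\to\RR$, consider the FBSDE
\begin{equation}\label{fbsde}
\left\{\begin{aligned}
dX_s&=b(s,\Theta_s)\,ds+\Gamma(s,\Theta_s)\,dM_s, & X_t&=\zeta,\\
dY_s&=-g(s,\Theta_s)\,ds+V_s\,dM_s, & Y_T&=\Phi(X_T),
\end{aligned}\right.
\end{equation}
where $V=(Z,K)$ and $\Theta_s=(X_{s-},Y_{s-},V_s)$. A solution is a triple
$(X,Y,V)\in\mathcal S^2\times\mathcal S^2\times\mathcal M^2$ satisfying
\eqref{fbsde} on $[t,T]$. We assume that, for some constants
$\kappa,\varepsilon,L_\Phi\geq0$ and $L\geq1$, the following hold for all values
of the arguments.
\begin{description}
\item[(A2.1)] $\varepsilon L_\Phi<1$, $\ |\Phi(x)-\Phi(x')|\leq L_\Phi|x-x'|$, and
\begin{align*}
|b(s,\theta)-b(s,\theta')|+|g(s,\theta)-g(s,\theta')|
&\leq\kappa(|x-x'|+|y-y'|+|v-v'|),\\
|\Gamma(s,\theta)-\Gamma(s,\theta')|
&\leq\kappa(|x-x'|+|y-y'|)+\varepsilon|v-v'|.
\end{align*}
\item[(A2.2)] $|b(s,0)|+|g(s,0)|+|\Gamma(s,0)|+|\Phi(0)|\leq L$.
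\item[(A2.3)] $|h(s,\theta,e)|\leq\rho(e)(1+|x|+|y|)$, where
$0\leq\rho\leq\kappa$ and $\int_E\rho^2d\lambda\leq\kappa^2$.
\end{description}

\begin{remark}\label{compare}
These conditions follow from the hypotheses (H2.1), (H3.1), (H3.3) and (H3.4) of
\cite[Theorem 3.4]{LW}. There $b,\sigma,h$ do not depend on $k$, and
$g=f(s,x,y,z,\int_Ek(e)l(e)\lambda(de))$ with $f$ Lipschitz and
$0\leq l(e)\leq C(1\wedge|e|)$; thus $g$ is Lipschitz in $k\in L^2(E,\lambda)$.
The Lipschitz conditions (H2.1) and (H3.3) give (A2.1) with
\[
\varepsilon^2=L_\sigma^2+\int_EL_h(e)^2\lambda(de),
\]
where $L_\sigma$ and $L_h(e)$ are the Lipschitz constants of $\sigma$ and $h$ in
$z$. In \cite{LW} this quantity is assumed to be sufficiently small. The linear
growth condition (H3.1) gives (A2.2). Finally, (H3.4) is (A2.3) with
$\rho(e)=C(1\wedge|e|)$, the function which in \cite{LW} is also the Lipschitz
coefficient of $h$ in $(x,y)$. So $\kappa,\varepsilon,L_\Phi$ are determined by
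the Lipschitz data, and the linear growth constant enters only through $L$.
\end{remark}

From now on, $C$ denotes constants depending only on
$\kappa,\varepsilon,L_\Phi$, and $C_p$ denotes constants which may also depend on
$p$. Neither depends on $L$, $\delta$ or $\zeta$.

\section{Regularity results on a small time interval}

\subsection{Well-posedness and a conditional $L^2$ estimate}

For $s\in[t,T]$, a process $\varphi$ and a triple of processes $\theta=(x,y,v)$,
set
\[
\|\varphi\|_s=\Big(\EE_s\int_s^T|\varphi_r|^2dr\Big)^{1/2},\qquad
N_s(\theta)=\delta^{-1/4}(\|x\|_s+\|y\|_s)+\|v\|_s .
\]
Let $\vartheta=(1+\varepsilon L_\Phi)/2<1$. The following linear estimate will
be used twice.

\begin{lemma}\label{linear}
There is $\delta_0\in(0,1]$, depending only on $\kappa,\varepsilon,L_\Phi$, such
that the following holds for $\delta\leq\delta_0$ and $s\in[t,T]$. Let
$\hat\Theta=(\hat X,\hat Y,\hat V)\in\mathcal S^2\times\mathcal S^2\times\mathcal M^2$
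satisfy, on $[s,T]$,
\[
d\hat X_r=\beta_r\,dr+\Sigma_r\,dM_r,\qquad
d\hat Y_r=-\gamma_r\,dr+\hat V_r\,dM_r,\qquad
\hat X_s=0,\qquad|\hat Y_T|\leq L_\Phi|\hat X_T|.
\]
Suppose that, for some $\hat\theta=(\hat x,\hat y,\hat v)\in\mathcal M^2$ and some
nonnegative $\alpha\in L^2(\FF_s)$,
\[
|\beta|+|\gamma|\leq\kappa(|\hat x|+|\hat y|+|\hat v|)+\alpha,\qquad
|\Sigma|\leq\kappa(|\hat x|+|\hat y|)+\varepsilon|\hat v|+\alpha .
\]
Then
$\max\{|\hat Y_s|,\,N_s(\hat\Theta)\}\leq\vartheta N_s(\hat\theta)+C\sqrt\delta\,\alpha$.
\end{lemma}

\begin{proof}
Put $a=\sqrt\delta\,\|\beta\|_s+\|\Sigma\|_s$ and
$c=L_\Phi a+\sqrt\delta\,\|\gamma\|_s$. By It\^o's isometry and the orthogonality
of $\hat Y_r$ and $\int_r^T\hat V_u\,dM_u$, we have for $r\in[s,T]$
\[
\EE_s|\hat X_r|^2\leq a^2,\qquad
\EE_s\Big[|\hat Y_r|^2+\int_r^T|\hat V_u|^2du\Big]
=\EE_s\Big|\hat Y_T+\int_r^T\gamma_u\,du\Big|^2\leq c^2 .
\]
Taking $r=s$ gives $|\hat Y_s|\leq c$ and $\|\hat V\|_s\leq c$. Integrating in $r$
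gives $\|\hat X\|_s\leq\sqrt\delta\,a$ and $\|\hat Y\|_s\leq\sqrt\delta\,c$. Hence
$|\hat Y_s|$ and $N_s(\hat\Theta)$ are both at most $c+\delta^{1/4}(a+c)$.

Write $N=N_s(\hat\theta)$. For $\delta\leq1$, the hypotheses bound $\|\beta\|_s$
and $\|\gamma\|_s$ by $\kappa N+\sqrt\delta\,\alpha$, and $\|\Sigma\|_s$ by
$(\varepsilon+\kappa\delta^{1/4})N+\sqrt\delta\,\alpha$. Therefore
\[
c+\delta^{1/4}(a+c)\leq(\varepsilon L_\Phi+C\delta^{1/4})N+C\sqrt\delta\,\alpha ,
\]
and it suffices to choose $\delta_0$ with
$\varepsilon L_\Phi+C\delta_0^{1/4}\leq\vartheta$.
\end{proof}

\begin{proposition}\label{L2}
Assume {\rm(A2.1)} and {\rm(A2.2)}, and let $\delta\leq\delta_0$. Then FBSDE
\eqref{fbsde} has a unique solution, and for every $s\in[t,T]$,
\begin{equation}\label{key}
|Y_s-\Phi(X_s)|^2+\EE_s\int_s^T|V_r|^2dr\leq C\delta\,(L+|X_s|)^2,
\qquad P\text{-a.s.}
\end{equation}
\end{proposition}

\begin{proof}
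Given $\theta\in\mathcal M^2$, let $I(\theta)=(X,Y,V)$ solve \eqref{fbsde} with
$b,\Gamma,g$ evaluated at $\theta_s$ instead of $\Theta_s$. Here $X$ is explicit,
$(Y,V)$ is given by the martingale representation of
$\Phi(X_T)+\int_t^Tg(r,\theta_r)dr$, and $X,Y\in\mathcal S^2$ by Doob's
inequality. Lemma \ref{linear} with $s=t$ and $\alpha=0$ gives
$N_t(I(\theta)-I(\theta'))\leq\vartheta N_t(\theta-\theta')$. So $I$ is a
contraction for the norm $(\EE[N_t(\cdot)^2])^{1/2}$, which is equivalent to that
of $\mathcal M^2$. Its fixed point is the unique solution.

Now fix $s$ and compare the solution on $[s,T]$ with the constant
$\theta^0=(X_s,\Phi(X_s),0)$, which is $\FF_s$-measurable because $\Phi$ is
deterministic. By (A2.1) and (A2.2), $|b|+|g|+|\Gamma|$ is bounded at $\theta^0$
by $\alpha=C(L+|X_s|)$. Consequently, Lemma \ref{linear} applies with
\[
\hat\Theta_r=\hat\theta_r=(X_r-X_s,\;Y_r-\Phi(X_s),\;V_r),\qquad
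(\beta_r,\Sigma_r,\gamma_r)=(b,\Gamma,g)(r,\Theta_r).
\]
Since $N_s(\hat\Theta)$ is a.s.\ finite and $\vartheta<1$, we get first
$N_s(\hat\Theta)\leq C\sqrt\delta\,\alpha$ and then
$|\hat Y_s|\leq C\sqrt\delta\,\alpha$. This proves \eqref{key}.
\end{proof}

By \eqref{key} and right-continuity, we have $P$-a.s.
\begin{equation}\label{Ybound}
|Y_s|\leq C(L+|X_s|)\quad\text{for all }s\in[t,T].
\end{equation}

\subsection{The $L^p$ estimates}

By Remark \ref{compare}, the next theorem contains \cite[Theorem 3.4]{LW}.

\begin{theorem}\label{main}
Assume {\rm(A2.1)--(A2.3)}, and let $p\geq2$. There are $\tilde\delta>0$,
depending only on $p,\kappa,\varepsilon,L_\Phi$, and $\tilde C$, depending only on
these constants and $L$, with the following property. For all
$0\leq\delta\leq\tilde\delta$ and $\zeta\in L^p(\FF_t;\RR^n)$, FBSDE \eqref{fbsde}
has a unique solution on $[t,T]=[t,t+\delta]$, and $P$-a.s.
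\begin{align*}
{\rm(i)}\quad&\EE_t\Big[\sup_{t\leq s\leq T}|X_s|^p+\sup_{t\leq s\leq T}|Y_s|^p
+\Big(\int_t^T|Z_s|^2ds\Big)^{\frac p2}
+\Big(\int_t^T\!\!\int_E|K_s(e)|^2\lambda(de)ds\Big)^{\frac p2}\Big]
\leq\tilde C(1+|\zeta|^p);\\
{\rm(ii)}\quad&\EE_t\Big[\sup_{t\leq s\leq T}|X_s-\zeta|^p\Big]
\leq\tilde C\delta\,(1+|\zeta|^p);\\
{\rm(iii)}\quad&\EE_t\Big[\Big(\int_t^T|Z_s|^2ds\Big)^{\frac p2}
+\Big(\int_t^T\!\!\int_E|K_s(e)|^2\lambda(de)ds\Big)^{\frac p2}\Big]
\leq\tilde C\delta^{\frac p2}(1+|\zeta|^p).
\end{align*}
\end{theorem}

\begin{proof}
The case $\delta=0$ is trivial. Let $0<\delta\leq\delta_0$, take the solution
given by Proposition \ref{L2}, and put $A_s=\int_t^s|V_r|^2dr$. For $j\geq1$
define
\[
\tau=\tau_j=\inf\{s\geq t:|X_s-\zeta|+A_s\geq j\}\wedge T,\qquad
R=L+\sup_{t\leq s<\tau}|X_s| .
\]
Then $\tau>t$, $A_\tau\leq j$ and $L+|\zeta|\leq R\leq L+|\zeta|+j$. In
particular, $\EE_t[A_\tau^{p/2}]$ and $\EE_t[R^p]$ are finite.

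\medskip\noindent\emph{Step 1: the energy.} We claim that
\begin{equation}\label{energy}
\EE_t[A_\tau^{p/2}]\leq C_p\,\delta^{p/2}\,\EE_t[R^p].
\end{equation}
For $p=2$ this follows from \eqref{key} with $s=t$. For $q=p/2>1$ we use the
Garsia--Neveu argument. The substitution $u=A_s$ gives
\[
A_\tau^q=q(q-1)\int_t^\tau(A_\tau-A_s)\,A_s^{q-2}|V_s|^2ds,
\]
where the integrand is read as $0$ when $A_s=0$. We have
$A_\tau-A_s\leq A_T-A_s$, and $1_{\{s<\tau\}}A_s^{q-2}|V_s|^2$ is
$\FF_s$-measurable. Thus Tonelli's theorem and \eqref{key} yield
\[
\EE_t[A_\tau^q]\leq Cq(q-1)\delta\,
\EE_t\int_t^\tau(L+|X_s|)^2A_s^{q-2}|V_s|^2ds
\leq Cq\delta\,\EE_t[R^2A_\tau^{q-1}].
\]
By H\"older's inequality, the last expectation is at most
$(\EE_t[R^p])^{1/q}(\EE_t[A_\tau^q])^{1-1/q}$, and \eqref{energy} follows.

\medskip\noindent\emph{Step 2: the forward equation.} For $s<\tau$, the
assumptions and \eqref{Ybound} give
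\[
|b(s,\Theta_s)|+|\Gamma(s,\Theta_s)|\leq C(R+|V_s|),\qquad
\int_E|h(s,\Theta_s,e)|^p\lambda(de)\leq C_pR^p .
\]
Apply the Cauchy--Schwarz inequality to the drift, Lemma \ref{kunita} to
$1_{(t,\tau]}(s)\Gamma(s,\Theta_s)$, and then \eqref{energy}. As $\delta\leq1$, we
obtain
\begin{equation}\label{forward}
\EE_t\Big[\sup_{t\leq s\leq\tau}|X_s-\zeta|^p\Big]
\leq C_p\,\EE_t\big[(\delta R^2+A_\tau)^{p/2}+\delta R^p\big]
\leq C_p\,\delta\,\EE_t[R^p].
\end{equation}

\medskip\noindent\emph{Step 3: conclusion.} Since
$R\leq L+|\zeta|+\sup_{t\leq s\leq\tau}|X_s-\zeta|$, \eqref{forward} implies
\[
\EE_t[R^p]\leq2^{p-1}(L+|\zeta|)^p+C_p\,\delta\,\EE_t[R^p].
\]
Choose $\tilde\delta\in(0,\delta_0]$ such that $C_p\tilde\delta\leq1/2$ for this
last constant, which does not depend on $j$. For $\delta\leq\tilde\delta$ we get
$\EE_t[R^p]\leq2^p(L+|\zeta|)^p$. Insert this into \eqref{forward} and
\eqref{energy}, and let $j\to\infty$. The $\tau_j$ increase, and almost surely
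$\tau_j=T$ for all large $j$. So monotone convergence gives (ii) and (iii).
Together with \eqref{Ybound}, they imply (i).
\end{proof}

\begin{remark}
The only smallness condition on the coefficients is $\varepsilon L_\Phi<1$, which
is familiar from the Brownian $L^2$ theory (see \cite{MY,MWZZ}). The proof in
\cite{LW} requires $C_pL_\sigma^p<1$ instead. Moreover, the proof of (iii) in the
arXiv version of \cite{LW} integrates $h$ against the uncompensated measure $\mu$,
and bounds it by a multiple of $1\wedge|e|^2$, whereas (H3.4) provides only
$1\wedge|e|$. The proof above needs no integrability of $\rho$ beyond (A2.3).
\end{remark}

\begin{remark}
The statement in \cite{LW} fixes $p$ first and then lists only the Lipschitz
constants as parameters of $\tilde\delta$; its proof chooses $\tilde\delta$ in
terms of $p$ as well. This dependence on $p$ cannot be avoided. We show this
using the classical exit time of planar Brownian motion from a sector
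(cf.\ \cite{B}).

Let $n=1$, $d=2$, $t=0$, $\zeta=1$, $0<\varepsilon\leq1$, $0<\delta\leq1$, and
$\phi=\arctan(\varepsilon\delta/2)$. The process
\[
W_s=(1,0)+\int_0^s(\delta/2-r)^{-1/2}dB_r,\qquad 0\leq s<\delta/2,
\]
is a time change of a planar Brownian motion run for infinite time. It therefore
leaves the sector $\{|w_2|<w_1\tan\phi\}$ at some time $\nu<\delta/2$. In this
sector the local martingale $(W^1)^2-(W^2)^2$ is at least $\frac35|W|^2$, so
$W_{\cdot\wedge\nu}$ is a square integrable martingale. Put
$\xi=\operatorname{sgn}W^2_\nu$ and
\[
b=0,\quad h=0,\quad\Phi=0,\quad\sigma(z)=\varepsilon(z_2,-z_1),\quad
g(s,x)=\xi x\,1_{(\delta/2,\delta]}(s).
\]
Then (A2.1)--(A2.3) hold with $\kappa=L=1$ and $L_\Phi=0$. A solution of
\eqref{fbsde} is given by $K=0$,
$Z_s=\varepsilon^{-1}(\delta/2-s)^{-1/2}1_{\{s\leq\nu\}}(0,1)$,
$X_s=W^1_{s\wedge\nu}$, and
\[
Y_s=W^2_{s\wedge\nu}/\varepsilon\quad(s\leq\delta/2),\qquad
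Y_s=(\delta-s)\xi X_\nu\quad(s\geq\delta/2).
\]
For $p=\pi/(2\phi)$, the local martingale
$\operatorname{Re}\big((W^1+iW^2)^p\big)$ starts at $1$ and vanishes at $\nu$. Up
to time $\nu$ it is dominated by a multiple of $\sup_s|X_s|^p$. Hence
$\EE\sup_s|X_s|^p=\infty$. So, for these fixed constants, no $\delta>0$ works for
all $p$, however small $\varepsilon>0$ is.
\end{remark}

\end{document}
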